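\documentclass[11pt,twoside,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}{Problem}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\d}{\,\mathrm{d}}

\title[Short proofs of trimmed laws over rotations]{Short proofs of the trimmed laws of large numbers for power singularities over irrational rotations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begingroup
\leftskip4em
\rightskip\leftskip
\begin{small}
\paragraph*{Abstract}
Auer and Schindler proved three laws of large numbers for ergodic sums of $x^{-\beta}$, $\beta\geq1$, over irrational rotations: a weak law characterising angles of Roth type, a strong law with one term trimmed, and an exact criterion for trimming when $\beta>1$. We give short, self-contained proofs of all three. We sort the orbit and locate its $i$th point using a single continued fraction denominator, which makes the Ostrowski expansion unnecessary. The strong law for almost every angle follows from pairwise independence alone.
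\end{small}
\par
\endgroup

\part{Results}

\section{Introduction}

\subsection{Motivation}

Consider an ergodic transformation $T$ of a probability space and a measurable function $f\geq0$. When $f$ is integrable, the sums $S_N(f)=\sum_{r=0}^{N-1}f\circ T^r$ are described by Birkhoff's theorem. When it is not, Aaronson (\cite{Aar77}) showed that no normalisation makes them converge almost surely to $1$. A standard remedy is to discard the largest terms. We write $S_N^k(f)$ for the \textit{trimmed sum} that remains after the $k$ largest of the $N$ summands are deleted.

\begin{problem}\label{prob}
For which integers $0\leq k(N)=o(N)$ and which $d_N>0$ does $S_N^{k(N)}(f)/d_N$ tend to $1$?
\end{problem}

Convergence in measure is called a \textit{weak law}, and convergence almost everywhere a \textit{strong law}.

\subsection{Background}

For independent variables, strong laws with constant $k(N)$ go back to Mori (\cite{Mor76,Mor77}). Dynamical versions were obtained by Diamond and Vaaler for continued fraction digits (\cite{DV86}), by Aaronson and Nakada for $\psi$-mixing processes (\cite{AN03}), and by Auer and Liu for exponentially mixing systems (\cite{AL26}).

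Rotations do not mix. For them, Problem \ref{prob} was studied by Auer and Schindler (\cite{AS25}), whose three laws of large numbers are Theorems \ref{weakthm}, \ref{strongthm} and \ref{betathm} below. These statements are theirs, and our contribution is the proofs given in Part \ref{proofpart}. No result of \cite{AS25} is used. That paper also contains results on general ergodic systems and some counterexamples, which we do not revisit.

\section{Trimming for rotations}

\subsection{Background}

Let $\alpha\in(0,1)$ be irrational, let $R(x)=x+\alpha$ on $\T$, and let $\lambda$ be Lebesgue measure. We identify $\T$ with $(0,1]$ and put $f(x)=x^{-\beta}$, where $\beta\geq1$.\footnote{Thus $f=1$ at the point $0=1$ of $\T$, whereas \cite{AS25} sets $f=0$ there. An orbit visits this point at most once, so the sums differ by at most $1$ and no statement is affected.}

Write $\alpha=[a_1,a_2,\dots]$. As in \cite{AS25}, the reduced convergents $p_j/q_j$ are indexed so that $q_0=0$, $q_1=1$ and $q_{j+1}=a_jq_j+q_{j-1}$. We need only the following textbook facts (\cite{Khi64}), valid for $j\geq1$:
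\begin{gather}
a_jq_j\leq q_{j+1}\leq(a_j+1)q_j,\qquad |q_j\alpha-p_j|<\frac1{q_{j+1}},\label{cf}\\
\operatorname{dist}(r\alpha,\Z)>\frac1{2q_{j+1}}\quad\text{for }0<r<q_{j+1}.\label{best}
\end{gather}
The letter $n$ always denotes the index with $q_n\leq N<q_{n+1}$. We set
\begin{equation*}
b_n=\left\lfloor\frac N{q_n}\right\rfloor\leq a_n,\qquad M(N)=\max(b_n,a_1,\dots,a_{n-1}).
\end{equation*}

\begin{definition}
The angle $\alpha$ is of \textit{Roth type} if $\log q_{j+1}/\log q_j\to1$, and of \textit{bounded type} if $\sup_ja_j<\infty$.
\end{definition}

\subsection{The function $\frac1x$}

Here $\beta=1$. The first theorem concerns the untrimmed sum.

\begin{theorem}[{\cite[Theorem 5]{AS25}}]\label{weakthm}
A sequence $d_N>0$ with $S_N(f)/d_N\to1$ in measure exists exactly when $\alpha$ is of Roth type. In that case one can take $d_N=N\log N$.
\end{theorem}

For a typical angle, deleting one term turns this into a strong law.

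\begin{theorem}[{\cite[Theorem 8]{AS25}}]\label{strongthm}
For almost every $\alpha$,
\begin{equation}\label{strong}
\lim_{N\to\infty}\frac{S_N^1(f)(x)}{N\log N}=1
\end{equation}
for almost every $x$. For $\alpha$ of bounded type, \eqref{strong} holds uniformly in $x\in\T$.
\end{theorem}

\subsection{The function $x^{-\beta}$ for $\beta>1$}

Now the amount of trimming required is governed by $M(N)$.

\begin{theorem}[{\cite[Theorem 12]{AS25}}]\label{betathm}
Let $\beta>1$, let $k(N)=o(N)$ be monotone, and let $d_N>0$. The following are equivalent:

(I) $S_N^{k(N)}(f)(x)/d_N\to1$ uniformly in $x\in\T$;

(II) $S_N^{k(N)}(f)/d_N\to1$ in measure;

(III) $k(N)/M(N)\to\infty$ and $d_N\sim\frac1{\beta-1}N^\beta k(N)^{1-\beta}$.
\end{theorem}

\subsection{Comparison of proofs to literature}

We know of no earlier proof of these three theorems other than \cite{AS25}. There the orbit is cut along the Ostrowski expansion of $N$, and the Denjoy--Koksma errors of all scales are summed, by separate arguments for $\beta=1$ and $\beta>1$. The returns near $0$ are then followed individually, according to the sign of $\alpha-p_n/q_n$. We replace this analysis as follows.
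\begin{itemize}
\item One estimate (Proposition \ref{bulk}) gives the main term for all $\beta\geq1$. It uses blocks of a single length, chosen near $N\sqrt{M(N)/k}$ and not near $N$.
\item A union bound (Lemma \ref{gap}) replaces the study of individual returns, and serves for both converse statements. For the converse in Theorem \ref{weakthm} we compare the times $q_{j+1}$ and roughly $q_{j+1}/2$, so no set of large values has to be constructed.
\item The almost everywhere part of Theorem \ref{strongthm} is a second moment computation on $\T^2$. It needs neither continued fractions nor the metric result of Fayad and Kanigowski (\cite{FK16}) used in \cite{AS25}.
\end{itemize}
The proof of Theorem \ref{strongthm} in \cite{AS25} also names an explicit set of admissible angles. Although this is not part of the statement, we recover it in Proposition \ref{explicit}.

Several ingredients come from earlier work.
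\begin{itemize}
\item The block count in Lemma \ref{count} is the classical argument behind the Denjoy--Koksma inequality and discrepancy bounds for $(r\alpha)$; see \cite[Chapter 2]{KN74}.
\item Beresnevich and Leong (\cite{BL17}) used the sorted orbit to bound $S_N^1(f)$ from above. Borda (\cite{Bor23}) obtained asymptotics for such sums from discrepancy estimates. In particular \cite[\S3.2]{Bor23} already contains the bounded type case of Theorem \ref{strongthm}, and we handle the nearest points in that case as he does.
\item Two ideas in the converse statements are taken from \cite[\S4]{AS25}: testing the weak law on orbits that keep a distance of order $1/q_j$ from $0$, and, for $\beta>1$, translating such an orbit slightly.
\item The pairwise independence of the points $x+r\alpha$ is classical (\cite[Chapter VII]{Cas57}). We combine it with truncation at a level exceeded at most once, as in \cite{DV86}, and with geometric subsequences, as in Etemadi's proof of the strong law (\cite{Ete81}).
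\end{itemize}

\part{Proofs}\label{proofpart}

\section{General estimates for the sorted orbit}

Given $N$ and $x$, let $0<y_1<\dots<y_N\leq1$ be the points $x,R(x),\dots,R^{N-1}(x)$ in increasing order. Since $f$ is decreasing,
\begin{equation*}
S_N^k(f)(x)=\sum_{i=k+1}^Ny_i^{-\beta}.
\end{equation*}

\subsection{Position of the $i$th point}

\begin{lemma}\label{count}
Let $q=q_j\leq N$, where $j\geq1$. For all $x$ and $1\leq i\leq N$,
\begin{equation}\label{count1}
|Ny_i-i|\leq qy_i+\frac{4N}q.
\end{equation}
If $N=bq$ for an integer $b$, then
\begin{equation}\label{count2}
|Ny_i-i|\leq2b.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{cf}, the numbers $r(\alpha-p_j/q)$, $0\leq r<q$, lie all in $[0,1/q)$ or all in $(-1/q,0]$. Also $rp_j$ runs through all residues modulo $q$. So, for any $q$ consecutive orbit points, $\T$ can be partitioned into $q$ half-open cells of length $1/q$ containing one point each. An arc of length $t$ contains at least $qt-2$ cells and meets at most $qt+2$. Hence the number of these $q$ points in $(0,t]$ differs from $qt$ by at most $2$.

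Cut the orbit into $b=\lfloor N/q\rfloor$ such blocks and a remainder of length $s<q$. The remainder has between $0$ and $qt+2$ points in $(0,t]$, and this number differs from $st$ by at most $qt+2$. Thus the number of orbit points in $(0,t]$ differs from $Nt$ by at most $2b+qt+2\leq qt+4N/q$, and by at most $2b$ if $s=0$. For $t=y_i$ the number of points is $i$.
\end{proof}

The main term in all three theorems comes from balancing the two errors in \eqref{count1}.

\begin{proposition}\label{bulk}
Let $k=k(N)=o(N)$ and $k/M(N)\to\infty$. Then $Ny_i/i\to1$ uniformly in $x$ and in $k\leq i\leq N$. Consequently, uniformly in $x$,
\begin{equation*}
S_N^k(f)(x)\sim N^\beta\sum_{i=k+1}^Ni^{-\beta}\sim
\begin{cases}
N\log(N/k)&\text{if }\beta=1,\\[1mm]
\frac1{\beta-1}N^\beta k^{1-\beta}&\text{if }\beta>1.
\end{cases}
\end{equation*}
\end{proposition}

\begin{proof}
Write $M=M(N)$ and $\epsilon=\sqrt{M/k}$, so that $\epsilon\to0$. For large $N$ we have $1\leq\epsilon N<N$. Let $j\leq n$ be the largest index with $q=q_j\leq\epsilon N$. If $j=n$, then $N/q<b_n+1\leq2M$. If $j<n$, then $\epsilon N<q_{j+1}\leq(a_j+1)q\leq2Mq$. In both cases $N/q\leq2M/\epsilon=2\epsilon k$. For $i\geq k$, \eqref{count1} therefore gives
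\begin{equation*}
|Ny_i-i|\leq\epsilon Ny_i+8\epsilon i,
\end{equation*}
which proves the first claim. The second follows by summation, since $k\to\infty$ and $N/k\to\infty$.
\end{proof}

\subsection{Orbits that avoid the singularity}

Let $G(N,h)$ be the set of $x$ for which none of $x,\dots,R^{N-1}(x)$ lies in the arc $[-h,h]$.

\begin{lemma}\label{gap}
If $N\geq q_j$ and $h>0$, then $\lambda(\T\setminus G(N,h))\leq2hq_j+(N-q_j)/q_{j+1}$.
\end{lemma}

\begin{proof}
The set in question is the union of the arcs $I_r=[-h,h]-r\alpha$, $0\leq r<N$. The first $q_j$ of them cover measure at most $2hq_j$. By \eqref{cf}, each later arc $I_r$ is a translate of $I_{r-q_j}$ by less than $1/q_{j+1}$, so it adds at most $1/q_{j+1}$.
\end{proof}

\begin{lemma}\label{small}
Let $q=q_j$ and $N=bq$, where $b$ is an integer with $1\leq b\leq\frac{a_j}2+1$. Then $G=G\big(N,\frac1{8q}\big)$ has measure at least $\frac14$, and on $G$
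\begin{equation*}
S_N(f)\leq
\begin{cases}
N(24+\log q)&\text{if }\beta=1,\\
C_\beta\, bq^\beta&\text{if }\beta>1,
\end{cases}
\end{equation*}
where $C_\beta=3\cdot8^\beta+\frac1{\beta-1}$.
\end{lemma}

\begin{proof}
Since $N-q\leq a_jq/2\leq q_{j+1}/2$, Lemma \ref{gap} gives $\lambda(G)\geq1-\frac14-\frac12$. On $G$ we use $y_i>\frac1{8q}$ for $i\leq3b$, and the bound $Ny_i\geq i-2b$ from \eqref{count2} for $i>3b$. This yields
\begin{equation*}
S_N(f)\leq3b(8q)^\beta+N^\beta\int_b^Nt^{-\beta}\d t,
\end{equation*}
and both estimates follow.
\end{proof}

\section{Trimmed laws on $\T$}

\subsection{The function $\frac1x$}

Throughout this subsection $\beta=1$.

\begin{proof}[Proof of Theorem \ref{weakthm}]
(i) Let $\alpha$ be of Roth type. Then $\log a_j=o(\log q_j)$, so $k=\lceil M(N)\log N\rceil$ satisfies $\log k=o(\log N)$. By Proposition \ref{bulk}, $S_N^k(f)\sim N\log N$ uniformly, and $y_k\leq2k/N$ for large $N$.

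It remains to bound the $k$ deleted terms. Let $g$ equal $f$ on $\big(\frac1{N\log N},\frac{2k}N\big]$ and $0$ elsewhere. Outside a set of measure at most $1/\log N$ we have $y_1>\frac1{N\log N}$, and then $0\leq S_N(f)-S_N^k(f)\leq S_N(g)$. Since
\begin{equation*}
\int S_N(g)\d\lambda=N\log(2k\log N)=o(N\log N),
\end{equation*}
Markov's inequality shows that $S_N(f)/(N\log N)\to1$ in measure.

(ii) Suppose that $S_N(f)/d_N\to1$ in measure but $\alpha$ is not of Roth type. Then there is $\gamma>0$ with $q_{j+1}\geq q_j^{1+\gamma}$ for infinitely many $j$, and we let $j\to\infty$ through these. Put
\begin{equation*}
q=q_j,\qquad Q=q_{j+1},\qquad N=\big(\lfloor a_j/2\rfloor+1\big)q.
\end{equation*}
By \eqref{cf} we have $Q\leq2N\leq Q+2q$, so $2N\sim Q$. For an orbit of length $Q$, \eqref{count2} with denominator $Q$ and $b=1$ gives $Qy_i\leq i+2$. Hence, for every $x$,
\begin{equation*}
S_N(f)(x)+S_N(f)(R^Nx)\geq S_Q(f)(x)\geq\sum_{i=1}^Q\frac Q{i+2}\geq Q\log\frac Q3.
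\end{equation*}
As $R$ preserves $\lambda$, it follows that $S_N(f)\geq\frac Q2\log\frac Q3$ on a set of measure at least $\frac12$. By Lemma \ref{small}, $S_N(f)\leq N(24+\log q)$ on a set of measure at least $\frac14$. The weak law now forces
\begin{equation*}
\frac Q2\log\frac Q3\leq(1+o(1))\,d_N\leq(1+o(1))\,N(24+\log q).
\end{equation*}
Thus $\log Q\leq(1+o(1))\log q$, which contradicts $Q\geq q^{1+\gamma}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{strongthm}]
(i) Regard $X_r=f(x+r\alpha)$ as random variables on $\T^2$ with Lebesgue measure $\P$. For $r\neq s$, the map $(\alpha,x)\mapsto(x+r\alpha,x+s\alpha)$ is a surjective endomorphism of $\T^2$, so it preserves $\P$. Hence the $X_r$ are pairwise independent, and $\P(X_r>t)=1/t$ for $t\geq1$.

For $N\geq3$ put $t=N(\log N)^{2/3}$ and $Y_N=\sum_{r<N}\min(X_r,t)$. Each summand has mean $1+\log t$ and second moment at most $2t$. So $\E Y_N\sim N\log N$, and the variance of $Y_N$ is at most $2Nt$. For $\epsilon>0$, Chebyshev's inequality and a union bound over pairs give
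\begin{align*}
\P\big(|Y_N-\E Y_N|>\epsilon N\log N\big)&\leq2\epsilon^{-2}(\log N)^{-4/3},\\
\P\big(X_r>t\text{ for at least two }r<N\big)&\leq N^2/t^2=(\log N)^{-4/3}.
\end{align*}
If at most one $X_r$ with $r<N$ exceeds $t$, then $Y_N-t\leq S_N^1(f)\leq Y_N$.

Fix $\rho>1$. Both bounds are summable along $N=\lfloor\rho^m\rfloor$, and $t=o(N\log N)$. By the Borel--Cantelli lemma, \eqref{strong} holds almost surely along this sequence. Since $S_N^1(f)$ is non-decreasing in $N$, almost surely all limit points of $S_N^1(f)/(N\log N)$ lie in $[\rho^{-1},\rho]$. Letting $\rho\downarrow1$ along a sequence proves \eqref{strong} for almost every pair $(\alpha,x)$. Fubini's theorem gives the first claim.

(ii) Let $\alpha$ be of bounded type, so that $M(N)=O(1)$ and $q_{n+1}=O(N)$. For $k=\lceil\log N\rceil$, Proposition \ref{bulk} gives $S_N^k(f)\sim N\log N$ uniformly. By \eqref{best},
\begin{equation}\label{sep}
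y_i\geq\frac{i-1}{2q_{n+1}}\qquad(1\leq i\leq N).
\end{equation}
Therefore $0\leq S_N^1(f)-S_N^k(f)\leq2q_{n+1}(1+\log k)=O(N\log\log N)$, uniformly in $x$.
\end{proof}

The next proposition is not needed for any of the theorems. With $\gamma=\frac{15}{16}$, it covers all the angles for which \eqref{strong} is verified in \cite[\S4.2]{AS25}.

\begin{proposition}\label{explicit}
Let $0<\gamma<1$ and $L_j=(\log q_j)^\gamma$. Suppose that $a_j=O((\log q_j)^C)$ for some $C>0$, and that
\begin{equation*}
\sum_{j\geq3,\ q_{j+1}>L_jq_j}\frac1{L_j}<\infty.
\end{equation*}
Then \eqref{strong} holds for almost every $x$.
\end{proposition}

\begin{proof}
Let $k=\lceil M(N)\log N\rceil$. Then $\log k=O(\log\log N)$, and $S_N^k(f)\sim N\log N$ by Proposition \ref{bulk}. It suffices to show that, for almost every $x$ and all large $N$,
\begin{equation}\label{sep2}
y_i\geq\frac{i-1}{6L_nN}\qquad(1\leq i\leq N),
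\end{equation}
because then $S_N^1(f)-S_N^k(f)\leq6L_nN(1+\log k)=o(N\log N)$.

If $q_{n+1}\leq L_nN$, this follows from \eqref{sep}. Otherwise $q_n\leq N<q_{n+1}/L_n$, so $n$ occurs in the series. For such $n$, the complement of $G\big(\lfloor q_{n+1}/L_n\rfloor,\frac1{L_nq_n}\big)$ has measure at most $3/L_n$ by Lemma \ref{gap}. Almost every $x$ lies in only finitely many of these complements, so $1/q_n<L_ny_i$ for all $i$ once $N$ is large. Now \eqref{count1} with $q=q_n$ gives $i\leq2Ny_i+4N/q_n\leq6L_nNy_i$.
\end{proof}

\subsection{The function $x^{-\beta}$, $\beta>1$}

\begin{proof}[Proof of Theorem \ref{betathm}]
Proposition \ref{bulk} gives (III) $\Rightarrow$ (I), and (I) $\Rightarrow$ (II) is trivial. Assume (II). We need only show $k(N)/M(N)\to\infty$, since Proposition \ref{bulk} then determines $d_N$ up to asymptotic equivalence. A non-increasing $k$ is eventually constant, so after changing finitely many values we may assume that $k$ is non-decreasing. Suppose, for a contradiction, that $k(N)\leq CM(N)$ for some $C$ and infinitely many $N$.

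(i) We claim that there are a constant $K$ and pairs of integers $(j,b)$, with $j$ arbitrarily large, such that
\begin{equation}\label{times}
1\leq b\leq\frac{a_j}2+1\qquad\text{and}\qquad k(bq_j)\leq Kb.
\end{equation}
If $\alpha$ is of bounded type, then $k$ is bounded and $b=1$ works. Otherwise $M(N)\to\infty$. Take $N$ with $k(N)\leq CM$, where $M=M(N)$. There is an index $j$ with $M\leq a_j$ and $Mq_j\leq N$: take $j=n$ if $M=b_n$, and otherwise take $j<n$ with $a_j=M$. For $b=\lceil M/2\rceil$, monotonicity gives $k(bq_j)\leq k(N)\leq2Cb$. Finally $j\to\infty$ as $N\to\infty$, because $a_j\geq M$. This proves the claim.

(ii) For a pair as in \eqref{times} with $q=q_j\geq K+1$, now put
\begin{equation*}
N=bq,\qquad k=k(N),\qquad h=\frac1{8q},\qquad F=S_N^k(f).
\end{equation*}
Note that $k+b\leq N$. Let $x\in G=G(N,h)$. No point of its orbit crosses $0$ when translated by $h$, so the sorted orbit of $x+h$ is $y_1+h<\dots<y_N+h$. Thus every term of $F$ decreases in passing from $x$ to $x+h$. For the $b$ indices $k<i\leq k+b$, \eqref{count2} gives
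\begin{equation*}
y_i+h\leq\frac{k+3b}N+h\leq\frac{K+4}q.
\end{equation*}
By the mean value theorem and Lemma \ref{small},
\begin{equation*}
F(x)-F(x+h)\geq b\,\beta h\Big(\frac q{K+4}\Big)^{\beta+1}=c\,bq^\beta\geq\frac c{C_\beta}F(x),
\end{equation*}
where $c=\frac\beta8(K+4)^{-\beta-1}$. So $F(x+h)/F(x)\leq1-c/C_\beta$ on $G$, and $\lambda(G)\geq\frac14$.

On the other hand, $\lambda$ is translation invariant, so (II) implies that $F(x)/d_N$ and $F(x+h)/d_N$ both tend to $1$ in measure as $j\to\infty$. Their quotient then tends to $1$ in measure too, a contradiction.
\end{proof}

\end{document}
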